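\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\cip[2]{\langle #1,#2\rangle_Y}
\newcommand\cn[1]{|#1|_Y}
\newcommand\hs[1]{\|#1\|_{\mathrm{HS}}}

\begin{document}

\title[The uncountable Furstenberg--Zimmer theorem]{A short proof of the uncountable Furstenberg--Zimmer structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Furstenberg--Zimmer theorem describes a measure-preserving system as a weakly mixing extension of a tower of compact extensions. It is known for arbitrary groups acting on arbitrary probability algebras, by proofs that rest on some form of Hilbert module theory. We give a short self-contained proof from conditional expectations, the parallelogram law and the continuous functional calculus. The main step is a conditional version of Grothendieck's theorem that a closed subspace of $L^2$ consisting of bounded functions is finite-dimensional.
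\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The structure theorem of Furstenberg \cite{F77} and Zimmer \cite{Z1,Z2} underlies the ergodic proof of Szemer\'edi's theorem. Its classical proofs work fibre by fibre over a factor, and so require countability assumptions on the group and the space. These assumptions were removed by Jamneshan \cite{J}, using canonical models and conditional analysis, and independently by Edeko, Haase, and Kreidler \cite{EHK}, using a spectral theorem for Kaplansky--Hilbert modules. As noted in \cite{EHK}, the Hilbert module proof of Kerr and Li \cite[Chapter 3]{KL} also effectively dispenses with separability.

Each of these proofs first develops or imports a relative theory of compact operators. The purpose of this paper is to show that one pointwise inequality can take the place of that theory.

\subsection{Main results}
Let $\Gamma$ be any group. A \emph{probability algebra} $(X,\mu)$ is a $\sigma$-complete Boolean algebra with a strictly positive, countably additive probability measure. A \emph{$\Gamma$-system} $(X,\mu,T)$ is a probability algebra with an action $T$ of $\Gamma$ by measure-preserving automorphisms. We identify its \emph{factors} with the invariant $\sigma$-subalgebras of $X$, and write $Z\to Y$ for the extension given by factors $Y\subset Z$. Neither separability nor ergodicity is assumed. We prove the following result, which is \cite[Theorem 1.1]{J}.

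\begin{theorem}[Structure theorem]\label{thm-FZ}
Every $\Gamma$-system $(X,\mu,T)$ has an increasing family of factors $(Y_\alpha)_{\alpha\le\beta}$, indexed by ordinals, such that:
\begin{itemize}
\item[(i)] $Y_0=\{0,1\}$;
\item[(ii)] $Y_{\alpha+1}\to Y_\alpha$ is relatively compact for all $\alpha<\beta$;
\item[(iii)] for limit ordinals $\alpha\le\beta$, the $\sigma$-algebra $Y_\alpha$ is generated by $\bigcup_{\eta<\alpha}Y_\eta$;
\item[(iv)] $X\to Y_\beta$ is relatively weakly mixing.
\end{itemize}
\end{theorem}

As usual, the tower is obtained by iterating a dichotomy.

\begin{theorem}[Relative dichotomy]\label{thm-dich}
To each factor $Y$ of a $\Gamma$-system $(X,\mu,T)$ one can assign a factor $Y^+\supset Y$ such that $Y^+\to Y$ is relatively compact, and such that $Y^+=Y$ only if $X\to Y$ is relatively weakly mixing.
\end{theorem}

Both theorems are proved in Section \ref{sec-dich}. In \cite{J} an extension is called relatively compact if it satisfies one of six conditions, which are shown there to be equivalent. We verify all six directly in Section \ref{sec-compact}, so this equivalence is not used. We obtain weak mixing in the simultaneous form of \cite[Theorem B]{EHK}, and deduce the form used in \cite{J} in Remark \ref{rem-wm}. Table \ref{tab} compares the tools in the two proofs.

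\begin{table}[ht]
\begin{tabular}{|p{0.52\textwidth}|p{0.36\textwidth}|}
\hline
\textbf{Proof in \cite{J}} & \textbf{Present proof}\\
\hline\hline
Canonical model and disintegration & Operators on $L^2(X)$\\
\hline
Conditional Hilbert spaces, Pimsner--Popa bases, trace criterion for finite generation & Lemma \ref{lem-groth}\\
\hline
Borel functional calculus & Continuous functional calculus\\
\hline
Equivalence of six notions of compactness & Proposition \ref{prop-compact}\\
\hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\subsection{Technical innovations}
Write $\cn g=\E(|g|^2|Y)^{1/2}$. Averaging a rank-one operator over $\Gamma$ gives an equivariant operator $P$ with
\[
|Pg|\le\cn g\quad\text{almost everywhere.}
\]
This is the only compactness property of $P$ that we use. On the part of $L^2(X)$ where $P\ge\eps$, it says that $|v|\le\eps^{-1}\cn v$. For trivial $Y$, Grothendieck's theorem \cite{G} (see also \cite[Theorem 5.2]{R}) states that such a subspace is finite-dimensional. Its proof works over any $Y$, and produces finitely many generators which are moreover \emph{bounded}.

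These two conclusions remove two separate parts of the usual argument. Finite generation is obtained without a dimension theory for modules. Bounded generators can be multiplied, so no truncation or lattice argument is needed to see that they define a factor.

The overall strategy, which is to average a kernel and then cut its spectrum, is classical \cite{F77,F81}; see \cite{Po,ZK} for later versions. The closest earlier arguments are \cite[\S\S 3--4]{J} and that of Jamneshan and Spaas \cite{JS}. The latter also work directly in $L^2$, and both quote from \cite{AP} a criterion for finite generation in terms of the centre-valued trace. A pointwise Bessel inequality related to ours occurs in \cite[\S 3]{J}, where it is integrated to give a Hilbert--Schmidt bound.

Several smaller steps are also borrowed. The minimal norm argument is due to Alaoglu and Birkhoff \cite{AB}. The inner product in Lemma \ref{lem-hs} is the one given by the trace of the basic construction, as in \cite{Po,Pe}. Generalized eigenfunctions go back to \cite{F77}, and both Gram--Schmidt with exhaustion and the passage from finite rank to totally bounded orbits are standard (cf.\ \cite{J,HK}). Our contribution is to organize the proof around the conditional Grothendieck lemma, which we have not seen used for this purpose.

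\section{Preliminaries}

\subsection{Abstract Lebesgue spaces}
Every probability algebra is the measure algebra of a probability space \cite[321J]{Fr}. This gives the complex spaces $L^p(X)$, with norms $\|\cdot\|_p$, and the inner product $\langle\cdot,\cdot\rangle$ of $L^2(X)$. Relations between functions are meant almost everywhere. The group need not act on points. We use only its Koopman operators $U_\gamma$, which form a group and preserve products, conjugation, order and integrals.

If $\mathcal A\subset L^\infty(X)$ is a unital subalgebra closed under conjugation, then its $L^2$-closure is $L^2(Z)$, where $Z$ is the $\sigma$-algebra generated by $\mathcal A$. Indeed, by the Stone--Weierstrass theorem the closure contains all continuous functions of finitely many elements of $\mathcal A$, and these are dense in $L^2(Z)$.

\subsection{Conditional inner products}
For a $\sigma$-subalgebra $Y\subset X$ and $f,g\in L^2(X)$, put
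\[
\cip fg=\E(f\bar g|Y),\qquad \cn f=\cip ff^{1/2}.
\]
Then $\int\cip fg\,d\mu=\langle f,g\rangle$ and $|\cip fg|\le\cn f\cn g$. If $Y$ is a factor, then $U_\gamma\cip fg=\cip{U_\gamma f}{U_\gamma g}$. A \emph{module} is an $L^\infty(Y)$-submodule of $L^2(X)$.

For $z,w\in\C^n$ we write $z\cdot w=\sum_i z_iw_i$, and $|z|$ for the Euclidean norm. Suppose that a non-strict inequality depending continuously on $z\in\C^n$ holds almost everywhere for each $z$. Testing on a countable dense set shows that, almost everywhere, it holds for all $z$ at once. For example, a Gram matrix $(\cip{f_i}{f_j})_{i,j\le n}$ is positive semidefinite almost everywhere.

\section{Rank-one operators and the conditional Grothendieck lemma}

This section involves no dynamics, and $Y$ is any $\sigma$-subalgebra of $X$. For $u,v\in L^\infty(X)$ define a bounded operator on $L^2(X)$ by
\[
\theta_{u,v}\,g=\cip gv\,u.
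\]
Let $\mathcal F$ be the space of finite sums of such operators.

\begin{lemma}\label{lem-hs}
For $S=\sum_i\theta_{u_i,v_i}$ and $S'=\sum_j\theta_{u'_j,v'_j}$, the formula
\[
[S,S']=\sum_{i,j}\int\cip{u_i}{u'_j}\,\overline{\cip{v_i}{v'_j}}\,d\mu
\]
defines an inner product on $\mathcal F$. Its norm $\hs{\cdot}$ satisfies
\begin{equation}\label{eq-hs}
|\langle Sv,u\rangle|\le\hs S\|u\|_\infty\|v\|_\infty\qquad(u,v\in L^\infty(X)).
\end{equation}
\end{lemma}

\begin{proof}
The defining sum equals both $\sum_j\langle Sv'_j,u'_j\rangle$ and $\sum_i\langle u_i,S'v_i\rangle$, so it depends only on the operators $S,S'$ and is sesquilinear. The integrand of $[S,S]$ is the trace of a product of two Gram matrices, so $[S,S]\ge0$. Finally, \eqref{eq-hs} is the Cauchy--Schwarz inequality for $[S,\theta_{u,v}]=\langle Sv,u\rangle$, and it implies definiteness.
\end{proof}

\begin{lemma}[Conditional Grothendieck lemma]\label{lem-groth}
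Let $C\ge1$, and let $V$ be a closed module such that
\begin{equation}\label{eq-groth}
|v|\le C\cn v\qquad(v\in V).
\end{equation}
Put $n=\lfloor C^2\rfloor$. Then there is $e=(e_1,\dots,e_n)\in V^n$ with $|e|\le C$ such that
\begin{equation}\label{eq-basis}
v=\sum_{i=1}^n\cip v{e_i}\,e_i\quad(v\in V),\qquad \cn{z\cdot e}\le|z|\quad(z\in\C^n).
\end{equation}
\end{lemma}

\begin{proof}
For nonzero $B\in Y$, a \emph{frame on $B$} is a tuple $e\in V^k$, $k\ge0$, with $\cip{e_i}{e_j}=\delta_{ij}1_B$. Its entries vanish off $B$. By \eqref{eq-groth}, $|z\cdot e|\le C|z|$ for all $z\in\C^k$, and taking the supremum over unit vectors $z$ gives
\[
|e_1|^2+\dots+|e_k|^2\le C^2.
\]
So frames are bounded by $C$. Applying $\E(\cdot|Y)$ gives $k1_B\le C^2$, so frames have length at most $n$.

Given a nonzero $A\in Y$, we can therefore choose a longest frame $e$ among all frames on nonzero elements $B\le A$ of $Y$. We claim that it is \emph{complete}, meaning that for every $v\in V$ the function
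\[
w=1_Bv-\sum_i\cip v{e_i}\,e_i
\]
is zero. As $V$ is closed and $e_i$ is bounded, $L^2(Y)e_i\subset V$, so $w\in V$. Also $w$ vanishes off $B$, and $\cip w{e_i}=0$ for all $i$. If $w\ne0$, then $D=\{\cn w>\delta\}\le B$ is nonzero for some $\delta>0$. Appending $1_Dw/\cn w$ to $1_De$ then gives a longer frame on $D$, a contradiction.

Now take a maximal disjoint family of elements of $Y$ that carry complete frames. It is countable since $\mu$ is finite, and its join is $1$ by the previous paragraph. Pad these frames with zeros to length $n$, and let $e$ be their sum. The supports are disjoint, so $|e|\le C$ and the sum converges in $L^2$. Thus $e\in V^n$, and \eqref{eq-basis} holds on each member of the family.
\end{proof}

\section{Relatively compact extensions}\label{sec-compact}

From now on $Y$ is a factor of a $\Gamma$-system $(X,\mu,T)$.

\begin{definition}\label{def-compact}
An extension $Z\to Y$ is \emph{relatively compact} if each of the following sets is dense in $L^2(Z)$:
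\begin{itemize}
\item[(a)] the span of the functions $K*_Yg$, with $K\in L^\infty(Z\times_YZ)$ invariant and $g\in L^2(Z)$;
\item[(b)] the union of the finitely generated invariant modules in $L^2(Z)$;
\item[(c)] the set of $h\in L^2(Z)$ such that for each $\eps>0$ there is a finite $N\subset L^2(Z)$ with $\min_{u\in N}\cn{U_\gamma h-u}<\eps$ almost everywhere, for all $\gamma\in\Gamma$.
\end{itemize}
\end{definition}

These are conditions (i)$'$--(iii)$'$ of \cite[Theorem 4.1]{J}; for the other three see Remark \ref{rem-six}. The relatively independent product $Z\times_YZ$ and the fibrewise integral operator $K*_Y$ appear only because they occur in (a). We will meet only kernels $K(x,x')=\sum_iu_i(x)\overline{v_i(x')}$, for which $K*_Y=\sum_i\theta_{u_i,v_i}$.

\begin{definition}
A \emph{generalized eigenfunction} over $Y$ is a tuple $e\in L^\infty(X)^n$, $n\ge1$, such that for every $\gamma\in\Gamma$ we have $U_\gamma e=c_\gamma e$, where $c_\gamma$ is a $Y$-measurable $n\times n$ matrix of operator norm at most $1$ almost everywhere. Let $\mathcal A$ be the union of the modules
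\[
M(e)=\{a\cdot e: a\in L^\infty(Y)^n\}
\]
over all such $e$, and let $Y^+$ be the $\sigma$-algebra generated by $\mathcal A$.
\end{definition}

\begin{proposition}\label{prop-compact}
$Y^+$ is a factor containing $Y$, and $Y^+\to Y$ is relatively compact.
\end{proposition}

\begin{proof}
If $e,e'$ are generalized eigenfunctions, then so are $1$, $\bar e$, $e\oplus e'$ and $e\otimes e'$. Each $M(e)$ is invariant. Hence $\mathcal A$ is an invariant algebra containing $L^\infty(Y)$ and closed under conjugation. So $Y^+\supset Y$ is a factor and $\mathcal A$ is dense in $L^2(Y^+)$. This proves (b).

For (c), let $h=a\cdot e\in M(e)$, where $|a|\le r$ and $|e|\le C$. Then $U_\gamma h=b_\gamma\cdot e$, where $b_\gamma=c_\gamma^{\mathsf T}U_\gamma a$ is $Y$-measurable and $|b_\gamma|\le r$. If $z$ runs over a finite $\delta$-net in the ball of radius $r$ in $\C^n$, then for every $\gamma$
\[
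\min_z\cn{U_\gamma h-z\cdot e}\le C\min_z|b_\gamma-z|\le C\delta.
\]

For (a), let $K_e(x,x')=\sum_ie_i(x)\overline{e_i(x')}$. We have $1-c_\gamma^*c_\gamma\ge0$ and $\int|c_\gamma e|^2d\mu=\int|e|^2d\mu$, which forces $c_\gamma^*c_\gamma e=e$. Since $c_\gamma$ is $Y$-measurable, it takes the same value at $x$ and $x'$ in the relative product, and so $K_e$ is invariant. If $g\in L^2(Y^+)$ is orthogonal to the set in (a), then
\[
0=\langle K_e*_Yg,g\rangle=\sum_i\|\cip g{e_i}\|_2^2
\]
for every $e$. Thus $g\perp\mathcal A$, and $g=0$.
\end{proof}

\begin{remark}\label{rem-six}
Conditions (i)--(iii) of \cite[Theorem 4.1]{J} are the analogues of (a)--(c), with coefficients in $L^0(Y)$, for the space of all $f\in L^0(Y^+)$ with $\cn f<\infty$ and the metric $\int\min(1,\cn{f-g})\,d\mu$. This metric is at most $\|f-g\|_2$, and each $f$ is the limit of the functions $f1_{\{\cn f\le m\}}\in L^2(Y^+)$. So dense subsets of $L^2(Y^+)$ remain dense in the larger space. The same kernels and nets, and the $L^0(Y)$-spans of the modules $M(e)$, therefore verify these three conditions too.
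\end{remark}

\begin{lemma}\label{lem-inside}
Every closed invariant module $V$ satisfying \eqref{eq-groth} for some $C\ge1$ is contained in $L^2(Y^+)$.
\end{lemma}

\begin{proof}
Take $e$ from Lemma \ref{lem-groth}. Since $U_\gamma e_i\in V$, we have $U_\gamma e=c_\gamma e$ with $(c_\gamma)_{ij}=\cip{U_\gamma e_i}{e_j}$. By \eqref{eq-basis}, for $z,w\in\C^n$,
\[
|z\cdot c_\gamma\bar w|=|\cip{U_\gamma(z\cdot e)}{w\cdot e}|\le|z|\,|w|.
\]
So $e$ is a generalized eigenfunction, and $V\subset\sum_iL^2(Y)e_i\subset L^2(Y^+)$.
\end{proof}

\section{Dichotomy}\label{sec-dich}

\begin{definition}\label{def-wm}
The extension $X\to Y$ is \emph{relatively weakly mixing} if
\begin{equation}\label{eq-wm}
\inf_{\gamma\in\Gamma}\ \sum_{f\in F}\sum_{g\in G}\|\cip{U_\gamma f}g\|_2^2=0
\end{equation}
for all finite sets $F\subset L^\infty(X)$ and $G\subset L^2(X)\ominus L^2(Y)$.
\end{definition}

\begin{lemma}\label{lem-avg}
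Let $F\subset L^\infty(X)$ be finite with $\sum_{f\in F}\|f\|_\infty^2\le1$, and let $\mathcal C$ be the convex hull of the operators
\[
S_\gamma=\sum_{f\in F}\theta_{U_\gamma f,U_\gamma f}\qquad(\gamma\in\Gamma).
\]
Then some sequence $P_n\in\mathcal C$ converges in the weak operator topology to an operator $P$ that commutes with every $U_\gamma$. Moreover, $P$ commutes with multiplication by $L^\infty(Y)$, and
\begin{equation}\label{eq-P}
0\le P\le1,\qquad |Pg|\le\cn g\quad(g\in L^2(X)).
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle\theta_{u,u}g,g\rangle=\|\cip ug\|_2^2$ and $|\theta_{u,u}g|\le\|u\|_\infty^2\cn g$. Hence every member of $\mathcal C$ satisfies \eqref{eq-P}, and it clearly commutes with $L^\infty(Y)$. These properties pass to weak limits; for the pointwise bound, note that $\{h\in L^2(X):|h|\le\cn g\}$ is closed and convex.

Let $d=\inf_{S\in\mathcal C}\hs S$, and let $(P_n)$ and $(P'_n)$ be minimizing sequences. By convexity and the parallelogram law,
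\[
\hs{P_n-P'_m}^2\le2\hs{P_n}^2+2\hs{P'_m}^2-4d^2\longrightarrow0\qquad(n,m\to\infty).
\]
By \eqref{eq-hs} and the bound $\|S\|\le1$ on $\mathcal C$, all minimizing sequences therefore converge weakly to one and the same operator $P$. Since $U_\gamma\theta_{u,v}U_\gamma^{-1}=\theta_{U_\gamma u,U_\gamma v}$, conjugation by $U_\gamma$ preserves $\mathcal C$ and $\hs{\cdot}$. So $U_\gamma P_nU_\gamma^{-1}$ is also minimizing, and $U_\gamma PU_\gamma^{-1}=P$.
\end{proof}

Together with Proposition \ref{prop-compact}, the next statement proves Theorem \ref{thm-dich}.

\begin{theorem}\label{thm-main}
Equation \eqref{eq-wm} holds for all finite sets $F\subset L^\infty(X)$ and $G\subset L^2(X)\ominus L^2(Y^+)$. In particular, if $Y^+=Y$, then $X\to Y$ is relatively weakly mixing.
\end{theorem}

\begin{proof}
Rescale $F$, and take $P_n\to P$ from Lemma \ref{lem-avg}. We show that the range of $P$ lies in $L^2(Y^+)$. For $0<\eps<1$ put
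\[
R=\varphi(P),\quad\text{where }\varphi(t)=\frac1{\max(t,\eps)},\qquad V=\{v\in L^2(X):PRv=v\}.
\]
As a norm limit of polynomials in $P$, the operator $R$ commutes with $L^\infty(Y)$ and every $U_\gamma$. So $V$ is a closed invariant module. Since $\|R\|\le\eps^{-1}$, we have $\|1_BRv\|_2\le\eps^{-1}\|1_Bv\|_2$ for all $B\in Y$, that is, $\cn{Rv}\le\eps^{-1}\cn v$. Thus, by \eqref{eq-P},
\[
|v|=|PRv|\le\cn{Rv}\le\eps^{-1}\cn v\qquad(v\in V),
\]
and Lemma \ref{lem-inside} gives $V\subset L^2(Y^+)$. Since $t\varphi(t)=1$ for $t\ge\eps$, the range of $(P-\eps)_+$ lies in $V$. As $\|P-(P-\eps)_+\|\le\eps$ and $\eps$ is arbitrary, the range of $P$ lies in $L^2(Y^+)$.

Consequently
\[
\sum_{g\in G}\langle P_ng,g\rangle\longrightarrow\sum_{g\in G}\langle Pg,g\rangle=0.
\]
The left side is a convex combination of the nonnegative numbers
\[
\sum_{g\in G}\langle S_\gamma g,g\rangle=\sum_{f\in F}\sum_{g\in G}\|\cip{U_\gamma f}g\|_2^2,
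\]
so their infimum is zero.
\end{proof}

\begin{remark}\label{rem-wm}
In \cite[\S 6]{J}, weak mixing is the requirement that $\inf_\gamma\|\cip{U_\gamma f}f\|_2=0$ for $f\in L^2(X)$ with $\E(f|Y)=0$. For bounded $f$ this is \eqref{eq-wm} with $F=G=\{f\}$. More generally, let $p\in\{1,2\}$, suppose that $\cn f\in L^{2p}(Y)$, and put $f_m=f1_{\{|f|\le m\}}$. Then
\[
\|\cip{U_\gamma f}f\|_p\le\bigl\|\cn{f-f_m}\bigr\|_{2p}\bigl\|\cn f\bigr\|_{2p}+\|\cip{U_\gamma f_m}f\|_2 .
\]
The first term tends to zero by dominated convergence, and for fixed $m$ the second has infimum zero by \eqref{eq-wm}. So the requirement holds in the $L^1$-norm for every $f\in L^2(X)\ominus L^2(Y)$, and in the $L^2$-norm whenever $\cn f\in L^4(Y)$.

The last condition says that $f\otimes\bar f\in L^2(X\times_YX)$. It is implicit in the proof in \cite{J}, and cannot be omitted. Indeed, the product of the identity on $[0,1]$ with the Bernoulli shift on $\{\pm1\}^{\mathbb Z}$ has a tower ending in $Y=[0,1]$. For $f(y,\omega)=a(y)\sum_{k\ge0}2^{-k}\omega_k$ with $a\in L^2\setminus L^4$, every $\cip{U_\gamma f}f$ is a positive multiple of $|a|^2\notin L^2(Y)$.
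\end{remark}

\begin{remark}
Although this is not needed for Theorem \ref{thm-FZ}, the two sides of the dichotomy exclude each other. Suppose that $X\to Y$ is relatively weakly mixing, and let $h,\eps,N$ be as in Definition \ref{def-compact}(c). Subtracting conditional expectations, we may assume that $h$ and $N$ are orthogonal to $L^2(Y)$. Integrating
\[
\cn{U_\gamma h}^2\le\eps\cn{U_\gamma h}+\sum_{u\in N}|\cip{U_\gamma h}u|
\]
gives $\|h\|_2^2\le\eps\|h\|_2+\sum_{u}\|\cip{U_\gamma h}u\|_1$. The sum has infimum zero over $\gamma$, by \eqref{eq-wm} applied to truncations of $h$. Hence $\|h\|_2\le\eps$ for every $\eps$, so every relatively compact $Z\to Y$ with $Z\subset X$ is trivial.
\end{remark}

It remains to build the tower.

\begin{proof}[Proof of Theorem \ref{thm-FZ}]
Put $Y_0=\{0,1\}$ and $Y_{\alpha+1}=Y_\alpha^+$. At a limit ordinal $\alpha$, let $Y_\alpha$ be the $\sigma$-algebra generated by $\bigcup_{\eta<\alpha}Y_\eta$, which is again a factor. These are increasing subsets of the set $X$, so there is a least ordinal $\beta$ with $Y_\beta^+=Y_\beta$. Properties (i) and (iii) hold by construction, (ii) is Proposition \ref{prop-compact}, and (iv) is Theorem \ref{thm-main}.
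\end{proof}

\end{document}
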